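\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\tr}{tr}
\newcommand{\G}{\hat{G}}
\newcommand{\g}{\hat{\mathfrak{g}}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Fp}{\mathbb{F}_p}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title{The primes for which irreducible subgroups are $\hat G$-adequate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

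\begin{abstract}
Let $\G$ be a symplectic, special orthogonal or simply connected exceptional group over $\overline{\mathbb F}_p$, with natural or minimal module of dimension $n$. Whitmore proved that finite subgroups which are irreducible on this module are $\G$-adequate if $p\geq n+4$ and $p\neq 2n\pm1$. We replace this hypothesis by a necessary and sufficient one. Our result covers all good primes when $\G$ is exceptional, and all primes not dividing the order of the Weyl group when $\G$ is classical. For example, for $E_8$ the only good prime which must be excluded is $31$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine the characteristics in which irreducibility implies the image hypothesis of the Taylor--Wiles method for reductive groups, sharpening \cite[Theorem 1.3]{Wh}.

\subsection{Main ideas and theorems}

Let $k=\overline{\mathbb F}_p$. Let $\G$ be $\Sp_n$ with $n\geq2$ even, $\SO_n$ with $n\geq3$, or a simply connected exceptional group over $k$, and let $\g$ be its Lie algebra. Let $V$ be the natural module in the classical cases and a non-trivial simple module of least dimension otherwise, and put $n=\dim V$. We call a subgroup of $\G(k)$ \emph{irreducible} if it is irreducible on $V$. The following definition is due to Whitmore, and we use the form given in \cite[Section 4]{Wh}.

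\begin{definition}
For a finite subgroup $\Gamma\subset\G(k)$ put
$$\s(\Gamma)=\sum_{\gamma\in\Gamma\ \mathrm{semisimple}}\Lie Z(Z_{\G}(\gamma)).$$
Then $\Gamma$ is $\G$-adequate if $\s(\Gamma)=\g$ and $H^0(\Gamma,\g^\vee)=H^1(\Gamma,\g^\vee)=H^1(\Gamma,k)=0$.
\end{definition}

This condition provides the Taylor--Wiles places used in \cite{Wh} and \cite{PW}. By \cite[Theorem 1.3]{Wh}, finite irreducible subgroups are $\G$-adequate if $p\geq n+4$ and $p\neq2n\pm1$. For $F_4,E_6,E_7,E_8$ this requires $p\geq31,31,61,257$ respectively. The patching method itself only needs $p$ to be prime to the order of the Weyl group. Our main theorem settles the question for all such primes.

\begin{theorem}\label{main}
If $\G$ is classical, assume that $p$ does not divide the order of the Weyl group; that is, $p$ is odd and $n<2p$. If $\G$ is exceptional, assume that $p$ is good; that is, $p\geq5$, and $p\geq7$ for $E_8$. Then every finite irreducible subgroup of $\G(k)$ is $\G$-adequate if and only if $(\G,p)$ is not listed in Table \ref{bad}.
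\end{theorem}

\begin{table}[ht]
\caption{The pairs $(\G,p)$ with a non-adequate irreducible subgroup}\label{bad}
\begin{tabular}{ll}\toprule
$\Sp_n$ & $n\in\{p-1,\ p+1,\ 2p-2\}$\\
 & $n\in\{(p-1)/2,\ 3(p-1)/2\}$ and $p\equiv1\bmod4$\\
 & $n=2p-4$ and $p$ is a Fermat prime\\ \midrule
$\SO_n$ & $n\in\{p,\ p+1,\ 2p-2\}$\\
 & $n\in\{(p+1)/2,\ p-1,\ 3(p+1)/2\}$ and $p\equiv1\bmod4$\\
 & $n\in\{p-2,\ 2p-4\}$ and $p$ is a Fermat prime\\ \midrule
$G_2$ & $p=7,13$\\
$F_4$ & $p=7$\\
$E_6$ & $p=5,7,13$\\
$E_7$ & $p=5,7$\\
$E_8$ & $p=31$\\ \bottomrule
\end{tabular}
\end{table}

The closest earlier results concern $\GL_n$. Following \cite{GHTT}, Guralnick, Herzig and Tiep determined the possible failures of adequacy in degree less than $p$ in \cite{GHT1}, and in degree $p$ in \cite{GHT2}. Whitmore's theorem is deduced from \cite{GHT1}. For $n<p$ we need only decide which of the cohomology classes found there come from $\g$. Most of our work concerns classical groups with $p<n<2p$, and exceptional groups, where $n$ can be far larger than $p$.

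We use two main criteria. For groups with a Sylow subgroup of order $p$, the Green correspondence computes $H^1(\Gamma,\g)$ from two integers. For groups of Lie type in characteristic $p$, a bound on the length of the highest weight replaces the bound on the dimension. The reduction to these cases depends on the classification of finite simple groups, chiefly through \cite{GHT1,GHT2,LS1}.

We do not determine the exact list when $\G$ is classical and $p$ divides the order of the Weyl group. In that range the implication almost always fails.

\begin{proposition}\label{density}
Fix an odd prime $p$. For all $n$ in a set of natural density one, both $\SO_n(k)$ and $\Sp_{2n}(k)$ have finite irreducible subgroups which are not adequate.
\end{proposition}

\subsection{Structure of the paper}

Section \ref{criteria} contains the criteria for adequacy. In Section \ref{examples} we construct a non-adequate subgroup for each listed pair and prove Proposition \ref{density}. Sections \ref{classical} and \ref{exceptional} prove adequacy for the remaining classical and exceptional pairs. One representation of the Janko group $J_1$ needs its own argument, given in Appendix \ref{janko}. Subgroups and characters of individual simple groups are taken from \cite{Atlas,JLPW,HM}.

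\section{Criteria for adequacy}\label{criteria}

From now on $(\G,p)$ is as in Theorem \ref{main}, except in Lemma \ref{wreath} and the proof of Proposition \ref{density}. For a finite group $\Gamma\subset\GL(V)$, let $\M(\Gamma)\subset\End V$ be the span of its semisimple elements, and let $\Gamma^+$ be the subgroup generated by its $p$-elements. We write $L(\lambda)$ for the simple module of highest weight $\lambda$. If $W$ has a non-degenerate symmetric or alternating form, $\mathfrak g(W)$ denotes the space of skew-adjoint operators.

\subsection{Comparison with $\GL_n$}

The trace form of $V$ is non-degenerate on $\g$. Thus $\g\cong\g^\vee$, and there is an equivariant orthogonal projection $\pi:\End V\to\g$. By \cite[Lemmas 4.3--4.5]{Wh},
\begin{equation}\label{proj}
\pi(\M(\Gamma))\subset\s(\Gamma),\quad\text{with equality for $\SO_n$, $n$ odd.}
\end{equation}
If $\Gamma$ is irreducible then $H^0(\Gamma,\g)=0$, as $\g$ contains no non-zero scalars. So $\Gamma$ is adequate whenever
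\begin{equation}\label{gl}
\M(\Gamma)=\End V\quad\text{and}\quad H^1(\Gamma,k)=H^1(\Gamma,\End V)=0.
\end{equation}
This applies when $p\nmid|\Gamma|$. A group with an adequate subgroup of index prime to $p$ is also adequate.

\begin{theorem}[{\cite[Theorems 1.2, 1.3, 2.1, 2.4]{GHT1}}]\label{ght}
Let $p\geq5$ and let $\Gamma$ be a finite irreducible linear group on a $k$-vector space $V$. Let $W$ be a simple $\Gamma^+$-submodule, and let $H$ be the image of $\Gamma^+$ in $\GL(W)$. Suppose that $d=\dim W$ satisfies $1<d<p$.
\begin{enumerate}
\item $\M(\Gamma)=\End V$.
\item Condition \eqref{gl} holds, except possibly in the following cases:
\begin{enumerate}
\item $d=(p\pm1)/2$ and $H$ is $\SL_2(p)$ or $\PSL_2(p)$;
\item $p$ is a Fermat prime and $d\in\{p-2,p-1\}$;
\item $W$ is the tensor product of a $(p-1)/2$-dimensional module for $\SL_2(p)$ and a $2$-dimensional module for some $\SL_2(p^a)$;
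\item $(H,d)=(\SL_2(2p-1),p-1)$ or $(H,p,d)=(2.A_7,7,4)$.
\end{enumerate}
\item If $d\leq p-2$ then $\Gamma^+$ is a central product of quasisimple groups. If $d\leq p-3$ these are of Lie type in characteristic $p$, unless $(H,p,d)$ is $(2.A_7,7,4)$ or $(J_1,11,7)$.
\end{enumerate}
\end{theorem}

\subsection{Sylow subgroups of order $p$}

The next lemma is an application of standard theory; compare the bounds on $\mathrm{Ext}^1$ in \cite{GHT2}.

\begin{lemma}\label{green}
Let $\Gamma\subset\GL(V)$ be finite and irreducible, with a Sylow $p$-subgroup $P$ of order $p$.
\begin{enumerate}
\item If $p\mid\dim V$ then $V$ is projective.
\item Suppose that $\dim V\equiv\pm m\bmod p$ with $1\leq m\leq(p-1)/2$, and that $Z_\Gamma(P)=P\times Z(\Gamma)$. Put $e=[N_\Gamma(P):Z_\Gamma(P)]$. Then $\End V$ is the sum of a projective module and indecomposable modules $E_0,\dots,E_{m-1}$ with $\dim E_j\equiv2j+1\bmod p$. The space $H^1(\Gamma,E_j)$ has dimension $1$ if $e\mid j+1$, and is zero otherwise.
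\item If moreover $V$ is self-dual, the summands $E_j$ of $\mathfrak g(V)$ are those with $j$ odd. Hence $H^1(\Gamma,\mathfrak g(V))=0$ if and only if $\mathrm{lcm}(2,e)>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=N_\Gamma(P)=P\rtimes K$. Distinct conjugates of $P$ meet trivially. So restriction to $N$ preserves $H^1$ and, up to projective summands, is a bijection on non-projective indecomposables. A non-projective indecomposable $kN$-module is uniserial of length less than $p$, and its composition factors have a common dimension prime to $p$. This proves (1).

In (2), $K$ is abelian, so the non-projective summand $V_0$ of $V|_N$ has dimension $r\in\{m,p-m\}$. A double cover of $N$ maps to a Borel subgroup of $\SL_2(k)$, injectively on $P$, and $V_0$ is a twist of $L(r-1)$ by a character. By the Clebsch--Gordan formula for tilting modules, $\End L(r-1)$ is the sum of $\bigoplus_{j<m}L(2j)$ and a free $kP$-module. If $K$ acts on $P$ through $\alpha$, it acts on the line $H^1(P,L(2j))$ through $\alpha^{-j-1}$. This proves (2).

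An invariant form on $V$ is non-degenerate on its unique non-projective summand $V_0$. It has the same symmetry as the form on $L(r-1)$, since $P$ acts by one Jordan block. Finally $L(2j)$ is skew-adjoint exactly when $j$ is odd, which gives (3).
\end{proof}

\subsection{The spanning condition}

\begin{lemma}\label{two}
Let $\Gamma\subset\GL(V)$ be finite, irreducible, primitive and tensor indecomposable. Suppose that, for some subgroup $\Delta$ of order prime to $p$, $V|_\Delta$ is a sum of two non-isomorphic simple modules. Then $\M(\Gamma)=\End V$.
\end{lemma}

\begin{proof}
The hypotheses imply that $k$ and $\End V$ are the only unital subalgebras normalized by $\Gamma$. Let $\tau$ act as $1$ on one summand of $V|_\Delta$ and as $-1$ on the other. Let $\mathcal U=\M(\Gamma)^\perp$ for the trace form. As $\mathcal U$ is orthogonal to the image of $k\Delta$, its elements anticommute with $\tau$, and hence with all conjugates of $\tau$. These conjugates generate $\End V$, so the product of two elements of $\mathcal U$ is scalar. Thus $k+\mathcal U$ is a subalgebra normalized by $\Gamma$. It does not contain $\tau$, so it equals $k$, and $\mathcal U=0$.
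\end{proof}

\begin{lemma}\label{regular}
Let $\G$ be simply connected and let $\gamma\in\Gamma\subset\G(k)$ be regular semisimple. If $\gamma$ has a non-zero fixed vector in each simple $\Gamma$-quotient of $\g$, then $\s(\Gamma)=\g$.
\end{lemma}

\begin{proof}
The submodule $\s(\Gamma)$ contains $\g^\gamma$, so $\gamma$ has no non-zero fixed vector in any quotient of $\g/\s(\Gamma)$.
\end{proof}

\subsection{Groups of Lie type in characteristic $p$}

Let $p\geq5$. Let $\Gamma\subset\GL(V)$ be finite and irreducible, with $\Gamma^+$ a central product of quasisimple groups of Lie type in characteristic $p$. By Steinberg's theorems \cite{St}, $\Gamma^+=\varphi(\bH(\Fp))$, where $\bH$ is a simply connected semisimple group over $\Fp$ (a product of Weil restrictions) and $\varphi:\bH_k\to\GL(V)$ is a sum of restricted simple modules.

Conjugation by $\gamma\in\Gamma$ on $\Gamma^+$ comes from a unique $\Fp$-automorphism $\theta_\gamma$ of $\bH$. We have $\gamma\varphi(h)\gamma^{-1}=\varphi(\theta_\gamma h)$ for all $h\in\bH(k)$, since both sides are restricted semisimple representations and they agree on $\bH(\Fp)$. In particular the highest weights of $V$ are conjugate under diagram automorphisms.

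Fix a Borel subgroup $B=TU$ over $\Fp$ and put $\Lambda=X^*(T_k)$. We use two norms on $\Lambda\otimes\mathbb R$. The first is $\|\mu\|_\infty=\max_\alpha|\langle\mu,\alpha^\vee\rangle|$, taken over all roots. The second, $\|\mu\|_2$, is the largest Euclidean length of a component of $\mu$ in a simple factor of $\bH_k$, where the shortest non-zero weight of each factor has length $1$. Roots satisfy $\|\alpha\|_\infty\leq3$ and $\|\alpha\|_2\leq2$.

\begin{proposition}\label{lie}
Let $\lambda$ be a highest weight of $V$. Suppose that $2\|\lambda\|_\infty<p$ and that, for one of the two norms,
\begin{equation}\label{small}
\|\lambda\|+\|\lambda+\alpha\|<p-1\quad\text{for all simple roots }\alpha.
\end{equation}
Then \eqref{gl} holds. Condition \eqref{small} is satisfied if $\|\lambda\|_\infty\leq(p-5)/2$ or $\|\lambda\|_2<(p-3)/2$.
\end{proposition}

The density argument in the proof follows \cite{GHTT}. The last step is a version of the highest weight argument for self-extensions; see \cite{TZ}.

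\begin{proof}
The weights trivial on $T(\Fp)$ form the lattice $(p\sigma-1)\Lambda$ for a diagram automorphism $\sigma$. Its non-zero elements have norm at least $p-1$. Weights of $V$ have norm at most $\|\lambda\|$. Also $\|\lambda\|\leq\|\lambda+\alpha\|$, as $\lambda$ lies between $\lambda+\alpha$ and its reflection in $\alpha$. So \eqref{small} has two consequences:
\begin{enumerate}
\item[(i)] distinct weights of $V$ remain distinct on $T(\Fp)$;
\item[(ii)] if $\lambda'$ is a highest weight and $\alpha$ is simple, the character $\lambda'+\alpha$ of $T(\Fp)$ does not occur in $V$.
\end{enumerate}
For (ii) note that $\lambda'+\alpha$ is not a weight of $V$, because all the highest weights have the same height.

\emph{Step 1: $\M=\M(\Gamma)$ is stable under $\bH(k)$.} Let $\beta_0,\dots,\beta_{f-1}$ be the Frobenius orbit of the highest root of a simple factor. Then $\bH(\Fp)$ contains the elements $\prod_ix_{\beta_i}(c^{p^i})$ with $c\in\mathbb F_{p^f}$. Each root element $x_\beta(c)$ acts on $\End V$ by a polynomial in $c$ of degree at most $2\|\lambda\|_\infty<p$. The functions $c^j$ with $0\leq j<p^f$ are linearly independent, so the root vectors $e_{\beta_i}$ preserve $\M$.

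The stabilizer of $\M$ in $\Lie\bH_k$ is a subalgebra and an $\bH(\Fp)$-submodule. The Lie algebra of each simple factor is perfect, and modulo its centre is a simple $\bH(\Fp)$-module. So the stabilizer is all of $\Lie\bH_k$. Since $x_\beta(c)$ acts as $\sum_{j<p}c^je_\beta^j/j!$, the claim follows.

\emph{Step 2: $\M=\End V$.} Let $N$ consist of those $\gamma$ for which $\theta_\gamma$ preserves $B$ and $T$. Then $\Gamma=\Gamma^+N$ and $N\cap\Gamma^+=\varphi(T(\Fp))$, so $p\nmid|N|$. By (i), $\M$ contains $\varphi(T(k))\gamma$ for each $\gamma\in N$. By Step 1 it contains $\varphi(ht\theta_\gamma(h)^{-1})\gamma$ for all $h\in\bH(k)$ and $t\in T(k)$.

The sum of a $\theta_\gamma$-orbit of roots is non-zero. So for general $t$ the operator $1-\mathrm{Ad}(t)\theta_\gamma$ is invertible on the sum of the root spaces, and $(h,t)\mapsto ht\theta_\gamma(h)^{-1}$ is dominant. Hence $\M\supset\varphi(\bH(k))N\supset\Gamma$, and Burnside's theorem applies.

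\emph{Step 3: cohomology.} As $\Gamma^+$ is perfect, $H^1(\Gamma,k)=0$. It remains to split an extension $0\to L(\lambda')\to E\to L(\lambda)\to0$ of $\bH(\Fp)$-modules, where $\lambda,\lambda'$ are highest weights of $V$. Write $E_\mu$ for the eigenspaces of $T(\Fp)$.

Since $p\geq5$, the abelianization of $U(\Fp)$ is $(U/[U,U])(\Fp)$. The algebra $kU(\Fp)$ is therefore generated by elements $x_\alpha$ of its augmentation ideal, indexed by the simple roots, with $x_\alpha$ of $T(\Fp)$-weight $\alpha$. The opposite group $U^-$ gives similar elements $y_\alpha$ of weight $-\alpha$. By (ii), $U(\Fp)$ fixes $E_\lambda$ pointwise. Choose $v\in E_\lambda$ lifting a highest weight vector and put
$$E'=kU^-(\Fp)v=kv+\textstyle\sum_\alpha y_\alpha E'.$$
By (ii) again, $E'_{\lambda'}\subset kv$, so $E'$ does not contain $L(\lambda')$. It suffices to show that $E'$ is a submodule.

Let $I$ be a Frobenius orbit of simple roots, with Levi subgroup $L_I$ and unipotent subgroups $U_I,U_I^-\subset L_I$. Let $w\in L_I(\Fp)$ represent the longest Weyl element of $L_I$. We claim that
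\begin{equation}\label{levi}
kL_I(\Fp)v=kU_I^-(\Fp)v.
\end{equation}
If $w\lambda=\lambda$ then $wv\in E_\lambda$ is fixed by $U_I(\Fp)$. So $v$ is fixed by $U^-_I(\Fp)$, and both sides equal $kv$. Otherwise consider $\sum_{u\in U_I(\Fp)}uwv$. It is fixed by $U(\Fp)$ and has the non-dominant weight $w\lambda$. Only the weights $\lambda,\lambda'$ occur in $E^{U(\Fp)}$, so the sum vanishes by (i). Now $L_I(\Fp)$ is the disjoint union of $U_I^-(\Fp)B_I$ and $wB_I$, where $B_I=(B\cap L_I)(\Fp)$, and $uw$ lies in the first set if $u\neq1$. Hence $wv\in kU_I^-(\Fp)v$, proving \eqref{levi}.

Since $L_I$ normalizes the unipotent radical of $L_IU^-$, \eqref{levi} shows that $L_I(\Fp)$ preserves $E'$. These groups generate $\bH(\Fp)$.
\end{proof}

\section{Irreducible subgroups which are not adequate}\label{examples}

In this section we show that each pair in Table \ref{bad} must be excluded.

\subsection{Classical groups}

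Call a finite irreducible subgroup $\Delta$ of $\Sp(W)$ or $\SO(W)$ \emph{defective} if $H^1(\Delta,k)\neq0$ or $H^1(\Delta,\mathfrak g(W))\neq0$.

\begin{lemma}\label{wreath}
Let $p$ be odd and $t\geq1$. If $\Sp_d$ has a defective subgroup, so do $\Sp_{td}$ and $\SO_{2td}$. If $\SO_d$ has one, so do $\SO_{td}$ and $\Sp_{2td}$.
\end{lemma}

\begin{proof}
Let $\Delta$ be defective on $W$. Let $\Gamma$ be generated by $\Delta^t$ and the isometry $(w_1,\dots,w_t)\mapsto((-1)^{t-1}w_t,w_1,\dots,w_{t-1})$ of $W^t$, which has determinant $1$. Then $\Gamma$ is irreducible. A non-zero homomorphism $\Delta\to k$ gives one on $\Gamma$ by summing over the factors. By Shapiro's lemma, the cohomology of the summand $\mathfrak g(W)^t$ of $\mathfrak g(W^t)$ contains $H^1(\Delta,\mathfrak g(W))$. So $\Gamma$ is defective.

Tensoring with $Q_8\subset\Sp_2$ changes the type of the form. It preserves both cohomology groups, since $\mathfrak g(W^t\otimes k^2)^{Q_8}=\mathfrak g(W^t)$.
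\end{proof}

\begin{proposition}
For each listed classical pair, $\G(k)$ has a defective subgroup.
\end{proposition}

\begin{proof}
We start from examples known for $\GL_n$ \cite{GHT1,GHT2}. The monomial group $2^{p-1}{:}p\subset\SO_p$ is defective, as is $\SL_2(3)\subset\Sp_2$ when $p=3$. With Lemma \ref{wreath} this settles $p=3$, so let $p\geq5$.

If $p$ is a Fermat prime, $\SL_2(p-1)$ has an orthogonal simple module of dimension $p-2$, the heart of its permutation module on $p$ points. In Lemma \ref{green} it has $e=m=2$, so it is defective. Lemma \ref{wreath} then covers $n=2p-4$.

Let $\Delta$ be the image of $\SL_2(p)$ on $W=L(d-1)$, where $d=(p\pm1)/2$. Here $e=m=(p-1)/2$. If $p\equiv1\bmod4$, we obtain defective subgroups of $\Sp_{(p-1)/2}$ and $\SO_{(p+1)/2}$, and Lemma \ref{wreath} gives all the remaining pairs.

If $p\equiv3\bmod4$, the line $H^1(\Delta,\End W)$ comes from the self-adjoint operators. Let $\Delta^*=\Delta.2$ be the image of the normalizer of $\SL_2(p)$ in $\SL_2(k)$. It has $e=p-1>m$, so $\Delta^*/\Delta$ acts on this line by $-1$. Let $K$ be $D_8\subset\mathrm O_2$ or $Q_8\subset\Sp_2$, and let $c\in K$ have order $4$. Then $c$ is skew-adjoint, and $K/\langle c\rangle$ acts on $kc$ by $-1$. So the group
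$$\{\delta\otimes\kappa:\ \delta\in\Delta^*,\ \kappa\in K,\ \ \delta\in\Delta\iff\kappa\in\langle c\rangle\}$$
fixes the line $H^1(\Delta,\End W)\otimes c\subset H^1(\Delta,\mathfrak g(W\otimes k^2))$. It is irreducible, since it interchanges the two eigenspaces of $c$. It is therefore defective. This covers $\Sp_{p-1}$, $\Sp_{p+1}$ and $\SO_{p+1}$, and Lemma \ref{wreath} covers $n=2p-2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
The integers divisible by a prime $\ell\equiv1\bmod p$ have density one. The monomial group $2^{\ell-1}{:}(\ell{:}p)\subset\SO_\ell$ is defective, so Lemma \ref{wreath} applies.
\end{proof}

\subsection{Exceptional groups}

We use the local subgroups described in \cite{CLSS} and the reductive subgroups described in \cite{LS2}.

\begin{proposition}
For each listed exceptional pair, $\G(k)$ has a finite irreducible subgroup which is not adequate.
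\end{proposition}

\begin{proof}
\emph{Type $G_2$.} For $p=7$, the subgroup $2^3{:}7$ is irreducible and has a quotient of order $7$. For $p=13$, the principal $\PSL_2(13)$ has $V=L(6)$ and $\g=L(2)\oplus L(10)$. By Lemma \ref{green}, $H^1(\PSL_2(13),L(10))\neq0$.

\emph{Type $F_4$, $p=7$.} There is a subgroup $G_2$ with $V=L(2,0)$ and $\g=L(0,1)\oplus L(1,1)$. The Weyl modules of highest weights $(2,0)$ and $(1,1)$ have composition factors of dimensions $26+1$ and $38+26$. Take $\Gamma=\PSU_3(3)\subset G_2$. The characters of these Weyl modules restrict to the characters $27$ and $32+\overline{32}$ of $\Gamma$, and modulo $7$ we have $27=1+26$ and $32=6+26$. So $\Gamma$ is irreducible, and $L(1,1)|_\Gamma$ has composition factors $6,26,6$. By self-duality, the simple module $S$ of dimension $6$ is a quotient of $\g$.

The centralizer in $\Gamma$ of any semisimple $\gamma$ contains the centre of a Sylow $3$-subgroup, a torus $4\times4$, or a cyclic torus of order $8$. None of these has a non-zero fixed vector in $S$. (This character is one of the exceptions in \cite{HSTZ}.) As $Z_\Gamma(\gamma)$ fixes $\Lie Z(Z_{\G}(\gamma))$ pointwise, $\s(\Gamma)$ maps to zero in $S$. Thus $\s(\Gamma)\neq\g$.

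\emph{Types $E_6$ and $E_7$, $p=5,7$.} Let $X=A_2^3\subset E_6$ or $X=A_1^7\subset E_7$, with $t=3$ or $7$ factors. Some $w\in N_{\G}(X)$ with $w^t\in X$ cyclically permutes the factors, and also the $t$ simple summands of $V|_X$. After multiplying $w$ by an element of the first factor $X_1$, we have $w^t\in Z(X)$. If $\Delta\subset X_1$ is finite and irreducible on the natural module, then $\Gamma=\langle\Delta,w,Z(X)\rangle$ is finite and irreducible. Shapiro's lemma for the summand $\Lie X$ gives $H^1(\Delta,\Lie X_1)\subset H^1(\Gamma,\g)$.

For $E_6$ take $\Delta=\PSL_2(p)$ acting on $L(2)$, and for $E_7$ with $p=5$ take $\Delta=\SL_2(5)$. Then $H^1(\Delta,\Lie X_1)\neq0$ by Lemma \ref{green}. For $E_7$ with $p=7$, any such $\Gamma$ has a quotient of order $7$.

\emph{Type $E_6$, $p=13$.} The adjoint group contains $3^{3+3}{:}\SL_3(3)$. Let $R\subset\G$ be the preimage of the special group $3^{3+3}$. The preimage of the centre of the latter is $Z(\G)\times A$, where $A\cong3^3$ acts on $V$ by the regular representation. As $R$ is non-abelian, it does not centralize $A$. The commutator pairing $R/Z(\G)A\times A\to Z(\G)$ is invariant under $\SL_3(3)$, so it is perfect. Thus $R$ permutes the $27$ eigenlines of $A$ transitively. The group $R{:}13$ is irreducible and has a quotient of order $13$.

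\emph{Type $E_8$, $p=31$.} Consider $R.\SL_5(2)$, where $R=2^{5+10}$ is special with centre $A$. Then $\g$ is the sum of $8$-dimensional eigenspaces $\g_\chi$, for the $31$ non-trivial characters $\chi$ of $A$. The form $\chi([x,y])$ on $R/A$ is non-trivial and invariant under the stabilizer $2^4{:}\SL_4(2)$ of $\chi$. The composition factors of $R/A$ for this group have dimensions $4$ and $6$, and the first is not self-dual. So the form has rank $6$, and $R$ is irreducible on $\g_\chi$. The group $R{:}31$ is irreducible and has a quotient of order $31$.
\end{proof}

\section{Adequacy in classical groups}\label{classical}

In this section $\G$ is classical, $(\G,p)$ is not listed, and $\Gamma\subset\G(k)$ is finite and irreducible, of order divisible by $p$. Let $W$ be a simple $\Gamma^+$-submodule of $V$, of dimension $d>1$. If $p=3$ then $\G=\SO_5$, and if $p=5$ then $\G=\SO_7$. We assume that $p\geq5$ until Section \ref{three}.

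\subsection{The case $d<p$}

\begin{proposition}\label{lowdegree}
If $d<p$ then $\Gamma$ is adequate.
\end{proposition}

\begin{proof}
Write $n=td$. Note that $p\geq7$. By Theorem \ref{ght}, we need only check the cohomological conditions in cases (a)--(d) of that theorem.

In case (b), $n\in\{p-2,p-1,2p-4,2p-2\}$ and the pair is listed. In case (c) we must have $V=W$, $\G=\SO_{p-1}$ and $p\equiv3\bmod4$. But then $W$ is symplectic, a contradiction. In case (d) we must have $V=W$, and $(e,m)$ is $(2,1)$ or $(3,3)$. So Lemma \ref{green} shows that the perfect group $\Gamma^+$ is adequate.

In case (a), $\Gamma^+$ is a central product of groups $L_i$ isomorphic to $\SL_2(p)$ or $\PSL_2(p)$, so $H^1(\Gamma,k)=0$. Each $L_i$ has one simple module $W_i$ of dimension $d$. Thus $V$ is an orthogonal sum $\bigoplus_iW_i\otimes U_i$, where the multiplicity spaces $U_i$ carry non-degenerate forms and have a common dimension dividing $t$.

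If $p\equiv1\bmod4$ the pair is listed: for even $t$ both types are listed, and for odd $t$ the forms on $V$ and $W$ have the same type. So $p\equiv3\bmod4$, and either $t\in\{1,3\}$, or $t=2$ and $\G=\SO_{p-1}$. The line $H^1(L_i,\End W_i)$ is self-adjoint by Lemma \ref{green}. The K\"unneth formula gives
$$H^1(\Gamma^+,\g)=\bigoplus_iH^1(L_i,\End W_i)\otimes\mathfrak g(U_i).$$

Suppose that $H^1(\Gamma,\g)\neq0$. The stabilizer of $W_1\otimes U_1$ acts projectively and irreducibly on $U_1$, and it must preserve a line in $\mathfrak g(U_1)$. If $\dim U_1=1$ then $\mathfrak g(U_1)=0$. If $\dim U_1=3$, the kernel of a generator of the line is an invariant line in $U_1$. So $\dim U_1=2$, $V=W\otimes U_1$ and $d$ is odd. Each $\gamma\in\Gamma$ is then $\gamma'\otimes\gamma''$ with $\gamma'\in\SO(W)$ and $\gamma''\in\mathrm O(U_1)$. Since $1=\det\gamma=(\det\gamma'')^d$, all the $\gamma''$ lie in the torus $\SO(U_1)$. This contradicts irreducibility.
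\end{proof}

\subsection{Reduction to quasisimple groups}

Now let $d\geq p$. Then $\Gamma^+$ is irreducible, and we replace $\Gamma$ by $\Gamma^+$. As the pair is not listed,
\begin{equation}\label{range}
p+2\leq n\leq2p-1,\qquad n\neq2p-2.
\end{equation}

\begin{proposition}
Either $\Gamma$ is adequate or $\Gamma$ is quasisimple.
\end{proposition}

\begin{proof}
\emph{The imprimitive case.} As $\Gamma$ is generated by $p$-elements, any system of imprimitivity has at least $p$ members. It therefore consists of $n$ lines, and these are permuted primitively. Let $D$ be the kernel of this action. The group $\Gamma/D$ contains a $p$-cycle with at least two fixed points. By \cite[Theorem 1.2]{Jon}, it contains $A_n$, or lies between $\mathrm{PGL}_2(q)$ and $\mathrm{P\Gamma L}_2(q)$ with $n=q+1=p+2$. So it is $A_n$ or $\SL_2(2^f)$, which are simple and $2$-transitive. If $D$ is scalar then $\Gamma$ is quasisimple.

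Otherwise primitivity shows that the characters $\chi_i$ of $D$ on the lines are distinct. The sets $\{\chi_i,\chi_i^{-1}\}$ are blocks, so $\chi_i^2=1$. Thus the form is diagonal and $\g^D=0$, which gives $H^1(\Gamma,\g)=0$. Clearly $H^1(\Gamma,k)=0$. The group $D$ spans the diagonal matrices. A coset of $D$ of order prime to $p$ consists of semisimple elements, and a non-trivial such coset has an off-diagonal matrix unit in its span. By $2$-transitivity, $\M(\Gamma)=\End V$.

\emph{The tensor decomposable case.} By \eqref{range}, both factors have dimension at most $p-2$. Apply Theorem \ref{ght}(3) to the groups generated by unipotent lifts on the two factors. We find that $\Gamma/Z(\Gamma)$ is a subdirect product of non-abelian simple groups. Hence $\Gamma$ is a central product of quasisimple groups $\Gamma_j$, and $V=\bigotimes V_j$ with each $V_j$ self-dual.

Suppose that there are at least two $\Gamma_j$. Theorem \ref{ght}(1) gives $\M(\Gamma)\supset\bigotimes\M(\Gamma_j)=\End V$. The K\"unneth formula gives $H^1(\Gamma,\g)=\bigoplus H^1(\Gamma_j,\mathfrak g(V_j))$. By Proposition \ref{lowdegree}, a non-zero term must come from a listed pair of dimension at most $p-2$. If this is $\Sp_{(p-1)/2}$ or $\SO_{(p+1)/2}$ with $p\equiv1\bmod4$, then \eqref{range} forces $n=3\dim V_j$, and $V$ has the same type as $V_j$. If it is $\SO_{p-2}$ with $p$ a Fermat prime, then $n=2p-4$. In both cases $(\G,p)$ would be listed. So $\Gamma$ is adequate.

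\emph{The remaining case.} Now every non-central normal subgroup is irreducible, and every abelian normal subgroup lies in $\{\pm1\}$. There are fewer than p components, since $n<2^p$, so each component is normal. The generalized Fitting subgroup therefore contains an irreducible normal subgroup $R$ of $\Gamma$ which is an extraspecial $2$-group or is quasisimple.

If $R=2^{1+2b}$, then $n=2^b$ and $p$ divides $|\mathrm O^\pm_{2b}(2)|$. As $p>2^{b-1}$, we get $p\in\{2^b\pm1,2^{b-1}+1\}$, contrary to \eqref{range}.

So $R$ is quasisimple. If $R\neq\Gamma$ then $\Gamma$ induces an outer automorphism of order $p$. Then $R$ is of Lie type over a field of order $r^{pa}$, or it is linear or unitary of degree divisible by $p$ over a field of order $q\equiv\pm1\bmod p$. In non-defining characteristic, the bounds of \cite{LaS} give $n\geq2^p-1$ or $n\geq q^{p-2}\geq4^{p-2}$ respectively. In defining characteristic, $V$ is invariant under a field automorphism of order $p$, and Steinberg's tensor product theorem gives $n\geq2^p$. Each bound contradicts $n<2p$.
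\end{proof}

\subsection{Quasisimple groups}

\begin{proposition}
If \eqref{range} holds and $\Gamma$ is quasisimple of Lie type in characteristic $p$, then $\Gamma$ is adequate.
\end{proposition}

\begin{proof}
By \cite[Corollary 9.4]{GHT2}, \eqref{gl} holds for every non-trivial simple $\SL_2(p^a)$-module of dimension prime to $p$ and different from $(p\pm1)/2$. So assume that the simple factors of $\bH_k$ have rank at least $2$. We verify the hypotheses of Proposition \ref{lie}. Write $V=\bigotimes L(\lambda_i)$ over these factors. Each $L(\lambda_i)$ is restricted and self-dual.

Put $a=\|\lambda_i\|_\infty$, and choose an irreducible rank two subsystem containing a short root $\beta$ with $\langle\lambda_i,\beta^\vee\rangle=a$. By \cite{Pr} the weights of $L(\lambda_i)$ form a saturated set. The plane through $\lambda_i$ parallel to the subsystem thus contains at least $(a+1)(a+2)/2$ weights in types $A_2$ and $G_2$, and at least $a^2/2+a+1$ in type $B_2$. Hence $(a+1)^2/2<2p-1$, which gives $a\leq(p-5)/2$ if $p\geq19$.

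For $p=11,13,17$ the tables of \cite{Lu} give the same bound with one exception. This is the $14$-dimensional module in type $C_2$ for $p=11$. It is then the only non-trivial tensor factor, and $\|\lambda\|_\infty=4$ and $\|\lambda\|_2=2\sqrt2<4$.

For $p=7$ we have $n\in\{9,10,11,13\}$. By \cite{Lu}, up to Frobenius twist $V$ is a natural symplectic or orthogonal module, with $\|\lambda\|_2=1$, or the adjoint module in type $C_2$. In the latter case the left side of \eqref{small} for $\|\cdot\|_2$ is at most $2+\sqrt{10}<6$. For $p=5$ we have $n=7$ and the type is $G_2$ or $B_3$. The left side is then at most $2+\sqrt3<4$ or $2(2+\sqrt2)/\sqrt3<4$. In all these cases $\|\lambda\|_\infty\leq2$.
\end{proof}

\begin{proposition}
If \eqref{range} holds and $\Gamma$ is any other quasisimple group, then $\Gamma$ is adequate.
\end{proposition}

\begin{proof}
The simple modules of dimension between $p$ and $2p$ for such groups, of order divisible by $p$, are listed in \cite[Theorem 2.2]{GHT2}. We keep those which are self-dual and satisfy \eqref{range}, with $n=7$ if $p=5$. What remains is $A_{n+1}$ on its deleted permutation module with $p\nmid n+1$, the group $\Sp_6(2)$ with $(p,n)=(5,7)$, and the groups in Table \ref{sporadic}.

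\begin{table}[ht]
\caption{The remaining quasisimple groups}\label{sporadic}
\begin{tabular}{cclccll}\toprule
$p$&$n$&$\Gamma$&$e$&$m$&$\Delta$&$V|_\Delta$\\ \midrule
7&10&$A_7$&3&3&$A_6$&$10$\\
7&10&$2.\PSL_3(4)$, $2.M_{22}$&3&3&$2.(2^4{:}A_5)\subset2.\PSL_3(4)$&$10$\\
11&14&$J_1$&10&3&$2^3{:}7{:}3$&$7+7^*$\\
11&16&$M_{11}$, $M_{12}$&5&5&$M_{10}$&$16$\\
11&16&$2.A_{11}$&5&5&$2.A_{10}$&$16$\\
13&16&$\SL_3(3)$&3&3&$3^2{:}\GL_2(3)$&$16$\\
13&16&$2.\mathrm{Sz}(8)$&4&3&$2.(2^{3+3}{:}7)$&$8+8^*$\\
19&22&$J_1$&6&3&$\PSL_2(11)$&$10+12$\\
19&34&$J_1$&6&4&$\PSL_2(11)$&$1+10+11+12$\\ \bottomrule
\end{tabular}
\end{table}

For $A_{n+1}$, the module $\g=\wedge^2V$ is a summand of $\wedge^2k^{n+1}$. The latter is induced from a character of a group containing the perfect group $A_{n-1}$ with index $2$. So $H^1(\Gamma,\g)=0$. The image under $\pi$ of the $3$-cycle $(i\,j\,l)$ is a non-zero multiple of $(e_i-e_j)\wedge(e_j-e_l)$, and these vectors span $\g$. Thus $A_{n+1}$ is adequate. So is $\Sp_6(2)$, which contains an irreducible $A_8$ with index $72$.

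The groups in Table \ref{sporadic} satisfy the hypotheses of Lemma \ref{green}(2), with $\mathrm{lcm}(2,e)>m$. So $H^1(\Gamma,\g)=0$. The table also gives a subgroup $\Delta$ of order prime to $p$ and the simple summands of $V|_\Delta$, which are pairwise non-isomorphic. If there is one summand then $\M(\Gamma)=\End V$. If there are two, Lemma \ref{two} applies, since $\Gamma$ has no proper subgroup of index at most $n$ and no non-trivial projective representation of degree at most $\sqrt n$. The last row is treated in Proposition \ref{j1}.
\end{proof}

\subsection{The case $p=3$}\label{three}

\begin{proposition}
If $p=3$, every finite irreducible subgroup $\Gamma\subset\SO_5(k)$ is adequate.
\end{proposition}

\begin{proof}
By \cite[Tables 8.22, 8.23]{BHR}, $\Gamma$ is conjugate to $\Omega_5(q)$, to $\SO_5(q)$, or to a subgroup of the monomial group $D{:}S_5$, where $D\cong2^4$. No subgroup of $S_5$ has a simple module of dimension $5$ in characteristic $3$. So in each case $\Gamma$ contains an irreducible subgroup $D{:}5$, and $\M(\Gamma)=\End V$. Also $H^1(\Gamma,k)=0$. As $\g^D=0$, this settles the monomial case.

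Let $c$ be a cocycle of $\Omega_5(q)$ in $\g$, chosen to vanish on $D$. Each of the five coordinate subgroups $\Omega_4^+(q)$ centralizes an involution in $D$ with fixed space $\mathfrak{so}_4$, so $c$ maps it into $\mathfrak{so}_4$. We have $H^1(\Omega^+_4(q),\mathfrak{so}_4)=0$ by the K\"unneth formula, since $H^1(\SL_2(q),\mathfrak{sl}_2)=0$ for odd $q\neq5$ \cite[Lemma 2.48]{DDT}. So on this subgroup $c$ is the coboundary of a vector fixed by $D\cap\Omega_4^+(q)$. Such a vector is zero. The five subgroups generate $\Omega_5(q)$, so $c=0$.
\end{proof}

This proves Theorem \ref{main} for classical groups.

\section{Adequacy in exceptional groups}\label{exceptional}

In this section $\G$ is exceptional, $(\G,p)$ is not listed, and $\Gamma\subset\G(k)$ is finite and irreducible, of order divisible by $p$.

If $\G=G_2$ then $(\SO_7,p)$ is not listed either, so $\Gamma$ is $\SO_7$-adequate. As $\g$ is an orthogonal summand of $\mathfrak{so}_7$, \eqref{proj} shows that $\Gamma$ is $G_2$-adequate.

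For the other types we use the classification of irreducible subgroups by Liebeck and Seitz. We state what it gives under our assumptions on $p$ and $|\Gamma|$. The restrictions in (4) are given in \cite{LS2}. The list in (3) can also be obtained from \cite[Chapter 1]{Lit} and \cite{HM}.

\begin{theorem}[\cite{LS1}]\label{ls}
If $\G\neq G_2$, one of the following holds.
\begin{enumerate}
\item $\Gamma/Z(\Gamma)$ is almost simple, with socle of Lie type in characteristic $p$ and of the same absolute type as $\G$.
\item $\Gamma\subset3^3{:}\SL_3(3)\subset F_4$ with $p=13$, or $\Gamma\subset2^{5+10}.\SL_5(2)\subset E_8$ with $p=7$.
\item $\Gamma/Z(\Gamma)$ is almost simple. Its socle is one of $\PSL_2(25)$, $\PSL_2(27)$, $\SL_3(3)$, ${}^3D_4(2)$ for $(F_4,13)$; or $J_1$ for $(E_6,11)$; or $\PSU_3(8)$ for $(E_7,19)$.
\item $\Gamma^+$ lies in one of the following connected subgroups $X$, where $Y$ is the natural module of $X$.
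\begin{enumerate}
\item $A_2^3\subset E_6$ or $A_1^7\subset E_7$. Here $V$ is a sum of tensor products of three natural modules or their duals.
\item $C_4$ or $G_2\subset E_6$, with $V\oplus k=\wedge^2Y$ or $S^2Y$ respectively; or $A_7$ or $D_4\subset E_7$, with $V=\wedge^2Y\oplus\wedge^2Y^*$.
\item $A_2\subset E_6$, with $V=L(2,2)$; or $A_2\subset E_7$, with $V=S^6Y\oplus S^6Y^*$ and $\g=L(1,1)\oplus L(4,4)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In case (1), the quasisimple normal subgroup acts on $V$ by a Frobenius twist of a minimal module. No field automorphism of order $p$ preserves this module, so the subgroup is $\Gamma^+$. We have $\|\lambda\|_\infty\leq2$, $\|\lambda\|_2=1$ and $\|\alpha\|_2\leq\sqrt2$. Since $2+\sqrt2<p-1$, Proposition \ref{lie} applies.

\subsection{Local and almost simple subgroups}

In cases (2) and (3) it will be clear from the structure of $\Gamma$ that $H^1(\Gamma,k)=0$. We recall that a semisimple element with semisimple centralizer has order at most $4$ in $F_4$ and at most $6$ in $E_8$.

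\begin{proposition}\label{primitive}
In cases (2) and (3) of Theorem \ref{ls}, $\Gamma$ is adequate.
\end{proposition}

\begin{proof}
\emph{Type $E_8$, $p=7$.} The group $\Gamma$ permutes the $31$ eigenspaces of $2^5$ on $\g=V$ transitively. Its image in $\SL_5(2)$ has order divisible by $7\cdot31$, so is the whole group. An element of order $31$ shows that $\s(\Gamma)\neq0$, and so $\s(\Gamma)=\g$. The group $2^4{:}\SL_4(2)$ has no simple module of dimension $8$, so $O_2(\Gamma)\neq1$. Then $\g^{O_2(\Gamma)}=0$ and $H^1(\Gamma,\g)=0$.

\emph{Type $E_7$, $p=19$.} A Borel subgroup of $\PSU_3(8)$ has order prime to $19$ and is irreducible on $V$. So $\M(\Gamma)=\End V$, and $\g$ has no trivial composition factor for $\PSU_3(8)$. The other simple modules of dimension at most $133$ have dimension $56$, $57$ or $133$. Hence $\g$ is simple, and it is projective by Lemma \ref{green}(1).

\emph{Type $E_6$, $p=11$.} For $J_1$ we have $e=10$ and $m=5$, so $H^1(\Gamma,\End V)=0$. An element $\gamma$ of order $19$ has one eigenspace of dimension $3$ on $V$, and the others have dimension at most $2$. A subsystem subgroup $A_1^2$ has a $4$-dimensional simple summand on $V$, and $A_2$ has six $3$-dimensional ones. So $Z_{\G}(\gamma)$ contains neither, and $\dim\g^\gamma\in\{6,8\}$.

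The normalizer of $\langle\gamma\rangle$ in $J_1$ is $19{:}6$, so $\dim S^\gamma\equiv\dim S\bmod6$ for every $kJ_1$-module $S$. Taking $S=\g$ shows that $\gamma$ is regular. The simple modules have dimensions $1,7,14,27,49,56,64,69,77,106,119,209$, none divisible by $6$. So Lemma \ref{regular} applies.

\emph{Type $F_4$, $p=13$.} In case (3) let $S$ be the socle. In case (2), $\Gamma$ is transitive on the $26$ eigenlines of $3^3$ in $V$, so it maps onto $\SL_3(3)$ and contains a subgroup $S\cong\SL_3(3)$. By Lemma \ref{green}(1), $V$ is projective. Hence so is $\g$, and $H^1(\Gamma,\g)=0$. Moreover $\g|_S$ lifts to an ordinary character $\psi$ of degree $52$. The values of $\psi$ lie in $\{-4,20\}$ on involutions and in $\{-2,7\}$ on elements of order $3$. It remains to prove that $\s(S)=\g$.

Let $S$ be $\PSL_2(25)$ or $\PSL_2(27)$. The projective indecomposable characters of degree at most $52$ are the irreducible characters of degrees $13$ and $26$, together with $1+25$ in the first case. Their values on involutions are $1$, $\pm2$ and $2$. So $\psi$ is a sum of two irreducible characters of degree $26$. An element of order $12$, respectively $14$, has a $2$-dimensional fixed space in each. It is therefore regular, and Lemma \ref{regular} applies.

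Let $S=\SL_3(3)$. The projective indecomposable characters of degree at most $52$ are $1+12$, $12+27$, $13$, $39$ and the three irreducible characters of degree $26$. Their values on a regular unipotent element of $S$ are $1,0,1,0$ and $-1$. So $\psi$ is a sum of two characters of degree $26$. Its value on involutions shows that these are the two non-real ones. The proper submodules of $\g$ are then totally isotropic. But for $\gamma$ of order $8$, the centre of $\g^\gamma$ is non-zero and non-degenerate. So $\s(S)=\g$.

Let $S={}^3D_4(2)$. Its simple modules of dimension at most $52$ have dimensions $1,26,52$, and the last two are projective. As $\g^S=0$, either $\g$ is simple or $\g\cong V^2$. Involutions of $F_4$ have traces $(2,-4)$ or $(-6,20)$ on $(V,\g)$, so $\g$ is simple. An element of order $7$ gives $\s(S)\neq0$.
\end{proof}

\subsection{Subgroups of proper reductive subgroups}

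\begin{proposition}
In case (4) of Theorem \ref{ls}, $\Gamma$ is adequate.
\end{proposition}

\begin{proof}
Here $p\geq11$. By Clifford's theorem, $V|_{\Gamma^+}$ is a sum of non-trivial simple modules of a common dimension $d$.

In case (a), $d$ divides $9$ or $8$. The only exception in Theorem \ref{ght}(2) which could occur is (a), with $d\in\{8,9\}$. This requires a Jordan block of size $d$, whereas unipotent elements of $X$ have blocks of size at most $5$ on $V$.

In cases (b) and (c), let $\Delta\subset\SL(Y)$ be generated by the unipotent lifts of the $p$-elements of $\Gamma^+$. Then $O_p(\Delta)=1$ and $\dim Y\leq p-2$, so $Y$ is semisimple by \cite[Theorem A]{Gur}.

\emph{Case (b).} Let $Z$ be the $28$-dimensional module $\wedge^2Y$ or $S^2Y$ of Theorem \ref{ls}. Then $d\mid27$ for $E_6$ and $d\mid28$ for $E_7$.

Suppose that $d\leq9$. By Theorem \ref{ght} we may assume that $d\in\{7,9\}$, and that $\Delta$ has a component $\SL_2(p)$ or $\PSL_2(p)$ whose non-trivial composition factors on $Z$ all have dimension $d$. Let $L(b)$ be its largest summand on $Y$. If $b\leq2$, all its composition factors on $Z$ have dimension at most $5$. If $b\geq3$, each of $\wedge^2L(b)$ and $S^2L(b)$ has $L(2)$ or $L(4)$ as a composition factor. Both are impossible.

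Suppose that $d\in\{14,27,28\}$. A decomposition $Y=Y_1\oplus Y_2$ would give a summand $Y_1\otimes Y_2$ of $Z$, of dimension $6,7,10,12,15$ or $16$. So $Y$ is simple. By Theorem \ref{ght}(3), either $\Delta=J_1$ and $\G=E_6$, which was treated in Proposition \ref{primitive}, or $\Delta$ is the image of some $\bH(\Fp)$.

In the latter case, no factor of type $A_1$ acts on $Y$ through $L(b)$ with $b\geq2$. Indeed, $b\in\{6,7\}$ would give $Z$ a composition factor of dimension $5$, and $b=3$ would split $Z$ into summands of dimensions $10$ and $18$. The other restricted modules of dimension $2,4,7$ or $8$ have $\|\mu\|_\infty\leq2$ and $\|\mu\|_2\leq\sqrt3$ for all their weights $\mu$ \cite{Lu}. So the composition factors $L(\lambda)$ of $Z$ are restricted, with $\|\lambda\|_\infty\leq4$ and $\|\lambda\|_2\leq2\sqrt3<4$. Proposition \ref{lie} applies.

\emph{Case (c).} By Theorem \ref{ght}(3), $\Delta$ is $\SL_2(q)$ fixing a vector, $\Omega_3(q)$, $\SL_3(q)$ or $\SU_3(q)$, where $q$ is a power of $p$. The first two groups have non-zero fixed vectors in $S^6Y$. They also have them in $L(2,2)$, because $\End(S^2Y)=L(2,2)\oplus\End Y$ and $S^2Y$ has more simple summands than $Y$. So $\Delta$ is $\SL_3(q)$ or $\SU_3(q)$.

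Proposition \ref{lie} applies to its action on $L(2,2)$, for which $\|\lambda\|_\infty=4$ and $\|\lambda\|_2=2\sqrt3$. This settles $E_6$. The dominant weights of $\End L(2,2)$ lie in the lowest alcove, so this module is semisimple, with $L(1,1)$ and $L(4,4)$ among its summands. Hence $H^1(\Gamma,\g)=0$ for $E_7$ as well, and $H^1(\Gamma,k)=0$ as $\Gamma^+$ is perfect.

Finally, let $\gamma$ generate a torus of order $q^2\pm q+1$ in $\Delta$. Identify the weight lattice of $X$ with $\mathbb Z[\omega]$, where $\omega$ is a primitive cube root of unity. The weights trivial on $\gamma$ form an ideal of norm $q^2\pm q+1\geq111$, while the weights of $\g$ have norm at most $48$. So $\g^\gamma$ is the zero weight space, of dimension $2+5=7$. Thus $\gamma$ is regular in $E_7$ and has fixed vectors in both simple summands of $\g$. Lemma \ref{regular} completes the proof.
\end{proof}

This completes the proof of Theorem \ref{main}.

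\appendix
\section{The $34$-dimensional module for $J_1$}\label{janko}

In this appendix $\Gamma=J_1$, $p=19$ and $\dim V=34$. The simple $k\Gamma$-modules are all orthogonal. They are projective or have dimension $1,22,34,43,55$ or $77$.

The group $\Gamma$ acts distance-transitively on the Livingstone graph \cite[Section 13.5]{BCN}, with intersection array $\{11,10,6,1;1,1,5,11\}$. The spheres about a vertex have sizes $1,11,110,132,12$. Distinct points of the first sphere are at distance $2$. Distinct points of the fourth are at distance $3$, as are a point of the first and a point of the fourth. A vertex stabilizer $H\cong\PSL_2(11)$ is $2$-transitive on both of these spheres.

An edge stabilizer is $2\times A_5$. Its non-trivial linear character $\epsilon$ occurs once in each non-trivial ordinary irreducible character of $\Gamma$. So $\epsilon$ occurs at most once in each simple $k\Gamma$-module. It does not occur in the one of dimension $22$.

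\begin{proposition}\label{j1}
We have $\pi(\M(\Gamma))=\mathfrak{so}(V)$.
\end{proposition}

\begin{proof}
Fix a vertex $a$ with stabilizer $H$. Write $V|_H=V_1\oplus V_{10}\oplus V_{11}\oplus V_{12}$, with orthogonal projections $e_1,e_{10},e_{11},e_{12}$. A unit vector $v_a\in V_1$ determines an equivariant family of unit vectors $v_b$, indexed by the vertices.

The adjacency eigenvalues are $11,(-7\pm\sqrt5)/2,4,1$, with multiplicities $1,56,56,76,77$. Modulo $19$, the generalized eigenspaces for $11$ and $4$ are the projective cover of $k$ and a simple module of dimension $76$. So $V$ belongs to the eigenvalue $1$. The intersection array then gives the inner products $u_j$ of vectors at distance $j$:
$$(u_1,u_2,u_3,u_4)=(1/11,\,-1/11,\,1/33,\,1/3).$$
Let $A_j=\sum_{d(a,b)=j}v_bv_b^T$. Using $2$-transitivity and comparing traces,
\begin{equation}\label{spheres}
A_1=\tfrac1{11}e_1+\tfrac{12}{11}e_{10},\qquad A_4=\tfrac43e_1+\tfrac{32}{33}e_{11}.
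\end{equation}
Also $\sum_jA_j=0$, since it is a scalar with trace $266\equiv0$.

Suppose that $S\subset\mathfrak{so}(V)$ is a simple submodule orthogonal to $\M(\Gamma)$. Then $e_iXe_i=0$ for all $X\in S$ and all $i$, since $\M(\Gamma)$ contains the image of $kH$. We claim that
\begin{equation}\label{edge}
(Xv_a,v_b)=0\quad\text{for all $X\in S$ and all neighbours $b$ of $a$.}
\end{equation}
This functional on $S$ transforms by $\epsilon$ under the edge stabilizer, so we may assume that $\dim S\neq22$. Let $X_i$ be an orthonormal basis for an invariant form on $S$. On symmetric matrices define the invariant symmetric form
$$Q(A,B)=\sum_i\tr(X_iAX_i^TB).$$
Put $\eta_j=\sum_i(X_iv_b,v_c)^2=Q(v_bv_b^T,v_cv_c^T)$, where $d(b,c)=j$. Note that $\eta_0=0$.

The matrix $\sum X_iX_i^T$ is scalar, and we show that it is zero. Its trace vanishes if $S$ is isotropic for the trace form, or if $19\mid\dim S$. Otherwise $S$ is a non-projective summand of $\mathfrak{so}(V)$. Then $\dim S\equiv3$ or $7\bmod19$ by Lemma \ref{green}, and so $\dim S=22$, which we have excluded. Hence $Q(1,\cdot)=0$, and $e_{10}$, $e_{11}$ and $1-e_{12}$ are all isotropic for $Q$.

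By \eqref{spheres}, these three matrices are non-zero multiples of $A_1-\frac1{11}e_1$, $A_4-\frac43e_1$ and $8A_1+9A_4-4e_1$. The first two give $110\eta_2=2\eta_1$ and $132\eta_3=32\eta_4$. The third then gives
$$0=64\cdot110\eta_2+(81+144)\cdot132\eta_3-704\eta_1-864\eta_4=576(11\eta_4-\eta_1).$$
Finally $Q(e_1,\sum A_j)=0$ gives
$$0=11\eta_1+110\eta_2+132\eta_3+12\eta_4=13\eta_1+44\eta_4=187\eta_4.$$
As $19\nmid187$, we get $\eta_1=0$. Now $\eta_1$ is the norm of the vector of $S$ representing the functional in \eqref{edge}. This vector lies in the $\epsilon$-eigenspace, which is non-degenerate of dimension at most one. So it is zero, proving \eqref{edge}.

It follows that $(Xv,v')=0$ for $v,v'\in V_1\oplus V_{10}$, and this space contains $v_b$ for every neighbour $b$ of $a$. By transitivity, $(Xv_b,v_c)=0$ whenever $d(b,c)\leq2$.

Let $d(a,c)=2$. The intersection numbers give $(A_1v_c,v_c)=u_1^2+4u_2^2+6u_3^2$ and $(A_4v_c,v_c)=6u_2^2+6u_3^2$. By \eqref{spheres}, the components of $v_c$ in $V_1,V_{10},V_{11},V_{12}$ have norms
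$$\tfrac1{121},\qquad\tfrac{46}{1089},\qquad\tfrac1{22},\qquad1-\tfrac{19}{198}.$$
These are all non-zero modulo $19$, so the vectors $v_c$ with $d(a,c)=2$ span $V$. Hence $Xv_a=0$. This holds for every vertex $a$, so $S=0$, a contradiction.
\end{proof}

\end{document}
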